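\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Epidemic spreading in weighted networks\\ with correlations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stochastic SIS model has no epidemic threshold on expanding weighted networks with a scale-free degree distribution of exponent $2<\gamma\le3$, whatever their correlations. For large finite $\av{k^2}$ we bound the threshold by $\av{k^2}^{-1/2}$ up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Contact networks are heterogeneous in several ways at once. Their degree distribution is often scale-free (SF), $P(k)\sim k^{-\gamma}$. Their vertices are correlated well beyond nearest neighbors, and their contacts vary in intensity and in time. For the susceptible-infected-susceptible (SIS) model on uncorrelated networks, mean-field theory places the epidemic threshold at $\av{k}/\av{k^2}$, which is zero for $2<\gamma\le3$ \cite{pv}. Bogu\~n\'a, Pastor-Satorras and Vespignani \cite{bpv} extended the absence of a threshold to arbitrary two-point degree correlations. Their argument uses rate equations for degree classes, and they warned that correlations of higher order might invalidate it.

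The stochastic model has since been analyzed on particular ensembles. On unweighted preferential attachment graphs \cite{bbcs} and configuration models \cite{cd,mmvy}, hubs retain the infection long enough to pass it to distant hubs, and the threshold vanishes even for $\gamma>3$. For configuration models with a giant component it vanishes exactly when $P$ has no exponential moment \cite{bnns}. A heuristic version of this mechanism for small-world networks is given in Ref.~\cite{bcp}. Weights change the picture. For weights of product form the threshold vanishes only if the second moment diverges \cite{peterson}, and further phases appear for degree-penalized rates \cite{bkv} and for evolving networks whose connection probabilities depend on vertex types \cite{jlm}.

Less is known when the ensemble is not specified. An isoperimetric inequality bounds the threshold \cite{gmt}, but that bound is controlled by the low degrees and does not benefit from hubs. On infinite unweighted graphs the threshold vanishes whenever the percolation threshold does \cite{jlm26}. On the other hand, one-dimensional networks can have a positive threshold in spite of very heavy degree tails \cite{jlm25}. Some geometric assumption is therefore unavoidable.

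Here we show that a weak expansion condition is enough. We treat the exact stochastic process on deterministic weighted networks, with no restriction on correlations of any order, and we prove that
\[
\lambda_c\le \frac{(\log\av{k^2})^{14}}{\sqrt{\av{k^2}}}
\]
when $\av{k^2}$ is large and finite. The exponent $1/2$ is optimal. We also prove that $\lambda_c=0$ when $\av{k^2}=\infty$, provided some moment of order above one is finite. This covers all of $2<\gamma\le3$, and the divergence of $\av{k^2}$ cannot be replaced by a weaker condition on $P$. The threshold also vanishes on temporal networks whose edges are renewed at arbitrary rates bounded away from zero. To our knowledge, no earlier result gives a degree criterion for weighted networks without prescribing the form of the weights.

The proof combines two known ideas, the repeated attempts made by a long-lived hub \cite{bbcs,cd} and the second moment method for oriented paths \cite{cox}. Neither suffices alone, since a weighted hub need not be long-lived and infection paths need not separate. The new step is to show that one of the two always applies, and to let it act on all degree scales at once.

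\section{Correlated weighted networks}

A network on $V=\{1,\dots,N\}$ is a symmetric matrix of weights $w_{xy}\in[0,1]$ with $w_{xx}=0$. The degree of $x$ is $k_x=\sum_yw_{xy}$, and we assume $k_x\ge1$. We write
\[
\vol(A)=\sum_{x\in A}k_x,\qquad w(A,A')=\sum_{x\in A,\,y\in A'}w_{xy},\qquad V_D=\{x:k_x\le D\}.
\]
We consider sequences with $N\to\infty$ in which the empirical degree distribution converges weakly to a law $P$, and the mean degree converges to the finite mean of $P$. The moments $\av{k^a}$ are those of $P$.

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. A set used as a subscript restricts a vector or matrix to that set, the other entries being put to zero. The constants $C,c>0$ never depend on $N$, which is always taken large enough.

\subsection{Expansion condition}

Let $0<h\le1$. We call the sequence \emph{$h$-expanding} if for every $D$ there is $\eta>0$ such that, for large $N$,
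\begin{equation}\label{exp}
w(A,V\setminus A)\ge h\vol(A)\quad\text{for all }A\subset V_D\text{ with }|A|\le\eta N.
\end{equation}
Only small sets of bounded degree are constrained. Every family of weighted or unweighted expanders qualifies.

So do the Markovian networks of Ref.~\cite{bpv}. Prescribe the degrees and the number of edges between each pair of degree classes, and suppose that every degree that occurs has $P(k)>0$. The \emph{annealed} network is the average of the adjacency matrices of all simple graphs with these data. Its weights inside $V_D$ are $O(1/N)$, so \eqref{exp} holds with $h=1/2$ for any correlations.

The \emph{quenched} network is one such graph chosen uniformly. Given any edges inside a small set $A\subset V_D$, a further edge $xy$ in $A$ has probability at most $C/N$. To see this, take $x'\notin A$ of the same degree as $x$ and adjacent to neither $x$ nor $y$. It has a neighbor $y'$ not adjacent to $x$, and we may replace $xy,x'y'$ by $x'y,xy'$. There are at least $cN$ such switchings, and any graph results from at most $D^2$ of them. Hence the probability that some set of $a$ vertices in $V_D$ spans $5a/4$ edges or more is at most $[C(a/N)^{1/4}]^a$. Summing over $a\le\eta N$ shows that, for minimum degree at least $3$, \eqref{exp} holds with $h=1/6$ with probability tending to one.

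We use \eqref{exp} through the matrix $S_{xy}=w_{xy}/\sqrt{k_xk_y}\le w_{xy}$, restricted to $V_D$. By Cheeger's inequality \cite{ls}, $\|S_A\|\le\rho:=1-h^2/2$ for every set $A$ in \eqref{exp}. Let $f\ge0$, $f'=Sf$ and $\theta=\|f+f'\|_1/(\eta N)$. The set $A$ of vertices in $V_D$ where $f+f'>\theta$ has at most $\eta N$ elements. Therefore
\[
\|f'\|^2=\av{f',Sf}\le\av{f'_A,Sf_A}+\theta\|Sf\|_1+\theta\|Sf'\|_1\le\rho\|f'\|\,\|f\|+C\|f\|_1^2/N,
\]
which gives
\begin{equation}\label{local}
\|Sf\|\le\rho\|f\|+C\|f\|_1/\sqrt N\qquad(f\ge0).
\end{equation}

\subsection{Degree fluctuations}

Fix $0<\varepsilon\le1$ and a large finite number $M$ with
\begin{equation}\label{M}
\av{k^{1+\varepsilon}}\le M\le\av{k^2}.
\end{equation}
Then $\vol(V)\le2MN$, and $\vol(V\setminus V_D)\le2MD^{-\varepsilon}N$ for each fixed $D$. We now extract a subnetwork that carries the degree fluctuations.

For $x\in V_K$ let $k'_x=w(x,V_K)$. For $K_0\le K$ we have $\sum_{x\in V_{K_0}}(k_x^2-k_x'^2)\le2K_0\vol(V\setminus V_K)$. Choosing first $K_0$ and then $K$ large, independently of $N$, we obtain
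\[
M':=\frac1N\sum_{x\in V_K}k_x'^2\ge M/2.
\]
Sort the vertices $v\in V_K$ by $F_v=\sum_{x\in V_K}w_{vx}k'_x$, setting $U_1=\{F\le2\}$ and $U_j=\{2^{j-1}<F\le2^j\}$ for $j\ge2$. For $x\in V_K$ put $m^{(j)}_x=w(x,U_j)$, and define
\[
\alpha_j=\frac1N\sum_{v\in U_j}F_v=\frac1N\sum_xk'_xm^{(j)}_x,\qquad \zeta_j=\frac1N\|m^{(j)}\|^2\le\alpha_j.
\]
Then $\sum_j\alpha_j=M'$. Since $k'=\sum_jm^{(j)}$, the Cauchy--Schwarz inequality gives $M'\le2\sum_jj^2\zeta_j$.

Let $J$ be the largest integer with $J^22^J\le M/32$. The terms with $j\le J$ add up to at most $J^22^J\le M'/16$. If all other terms satisfied $j^2\zeta_j\le\alpha_j/8+j^{-2}$, we would get $M'\le3M'/8+4$, which is false. We can thus fix $j>J$ with
\begin{equation}\label{level}
j^2\zeta_j>\alpha_j/8+j^{-2}.
\end{equation}
Write $\Lambda=2^{j/2}$, $U=U_j$ and $m=m^{(j)}$. We have
\begin{equation}\label{ML}
M<32j^2\Lambda^2,
\end{equation}
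so $j$ is large when $M$ is. The level $j$ may depend on $N$, but $2^{j-1}<K^2$, so it takes finitely many values. Below, ``for large $j$'' always means above a constant depending only on $h$ and $\varepsilon$.

Let $W_{xv}=w_{xv}$ for $x\in V_K$, $v\in U$, and zero otherwise. Then
\[
\|Wf\|^2\le\sum_xm_x\sum_vW_{xv}f_v^2\le\sum_{v\in U}F_vf_v^2\le\Lambda^2\|f\|^2.
\]
Define
\[
B=\tfrac12(W+W^T),\qquad H=\tfrac12(I+B/\Lambda),\qquad \psi=m+\Lambda\one_U+j^{-2}\one_{V_K}.
\]
By \eqref{level}, $\Lambda^2|U|\le2\alpha_jN\le16j^2\|m\|^2$ and $N/j^4\le\|m\|^2$. Hence $\|\psi\|^2\le60j^2\|m\|^2$. Moreover $\av{\psi,B\psi}\ge\Lambda\|m\|^2$ and $B\one\ge m/2$. In summary, $0\le B\le w$, $\|B\|\le\Lambda$, $\|H\|\le1$, and
\begin{equation}\label{psi}
\av{\psi,B\psi}\ge\frac{\Lambda\|\psi\|^2}{60j^2},\qquad \|\psi\|^2\ge\frac N{j^4},\qquad H\one\ge\frac{\psi}{4\Lambda}.
\end{equation}

Averaged inequalities like the first one can be made pointwise by \emph{pruning}. Let $X$ be symmetric and nonnegative, and let $f>0$ satisfy $\av{f,Xf}\ge4\chi\|f\|^2$. Starting from the full index set $\Omega$, delete one at a time any $x$ with $(Xf_\Omega)_x<\chi f_x$. Each deletion lowers $\av{f_\Omega,Xf_\Omega}$ by at most $2\chi f_x^2$. The final set therefore satisfies
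\begin{equation}\label{prune}
Xf_\Omega\ge\chi f\ \text{ on }\Omega,\qquad \|f_\Omega\|^2\ge2\chi\|f\|^2/\|X\|.
\end{equation}

\subsection{Paths through low-degree vertices}

From now on $S$ is restricted to $V_D$ with $D=\Lambda^{7/\varepsilon}$, and $r$ is the least integer with $\rho^{2r}\le\Lambda^{-8}$. Thus $r=O(j)$.

Let $\Sigma\subset V_K$ satisfy $\|\psi_\Sigma\|^2\ge N/\Lambda$, and put $f=H\psi_\Sigma$. By \eqref{psi}, $\av{f,\sqrt k}\ge\av{\psi_\Sigma,H\one}\ge\|\psi_\Sigma\|^2/(4\Lambda)$.

Let $\pi_x$ be the probability that the random walk with transition probabilities $w_{uv}/k_u$, started at $x$, lies outside $V_D$ at one of the times $0,\dots,r$. Then $S^r\sqrt k=(1-\pi)\sqrt k$. The measure $k$ is stationary, and $2M\le\Lambda^3$ for large $j$ by \eqref{ML}. So
\[
\|\pi\sqrt k\|^2\le(r+1)\vol(V\setminus V_D)\le(r+1)\Lambda^{-4}N\le\frac{N}{64\Lambda^3}\le\frac{\|\psi_\Sigma\|^2}{64\Lambda^2}.
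\]
Since $\|f\|\le\|\psi_\Sigma\|$, we get $\av{S^rf,\sqrt k}\ge\|\psi_\Sigma\|^2/(8\Lambda)$. Using $\|\sqrt k\|^2\le\Lambda^3N$, we conclude that
\begin{equation}\label{spread}
\|S^rH\psi_\Sigma\|^2\ge\frac{\|\psi_\Sigma\|^2}{64\Lambda^6}.
\end{equation}
Thus a passage through $V_D$ costs at most a fixed power of $\Lambda$ on the extended vector $\psi_\Sigma$. By \eqref{local}, it costs a larger power on localized vectors. This difference will make the infection spread.

\section{The SIS model}

An infected vertex $x$ recovers at rate $1$ and infects $y$ at rate $\lambda w_{xy}$. We use the graphical construction, in which these events are independent Poisson processes of recovery marks and arrows. Let $\xi_t^A$ be the infected set at time $t$ when $\xi_0^A=A$. The threshold $\lambda_c$ is the infimum of the $\lambda$ for which there is $c>0$ with
\begin{equation}\label{endemic}
\Pr\bigl(|\xi_t^V|\ge cN\text{ for all }t\le e^{cN}\bigr)\longrightarrow1.
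\end{equation}
Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For all $h,\varepsilon\in(0,1]$ there is $M_0$ such that, for every $h$-expanding sequence and every finite $M\ge M_0$ satisfying \eqref{M},}
\begin{equation}\label{main}
\lambda_c\le(\log M)^{14}/\sqrt M.
\end{equation}

We first examine two annealed networks which show that the statement is sharp. The proof occupies Secs.~\ref{s:perc}--\ref{s:sf}.

\subsection{Annealed networks}\label{s:ann}

The linearized dynamics dominates the SIS model, so $\E|\xi_t^V|\le Ne^{(\lambda\|w\|-1)t}$. Hence $\lambda_c\ge1/\limsup\|w\|$ \cite{gmt}.

Suppose that $\av{k^2}<\infty$. Choose numbers $\bar k_x\ge1$ whose empirical law converges to $P$ together with its second moment. For $x\ne y$ set $w_{xy}=(1+o(1))\bar k_x\bar k_y/\sum_z\bar k_z$, the prefactor ensuring $k_x\ge1$. This network is $\frac12$-expanding and has $\lambda_c\ge\av{k}/\av{k^2}>0$, in agreement with Ref.~\cite{peterson}.

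Next, join each of $N/(k_0+1)$ hubs to each of the remaining vertices with weight $(k_0+1)/N$. The degrees are $k_0$ and $1$, and the network is again $\frac12$-expanding. Here $\av{k^2}=k_0$ and $\|w\|=\sqrt{k_0}$, so that $\lambda_c\ge\av{k^2}^{-1/2}$.

\subsection{Mapping to oriented percolation}\label{s:perc}

By \eqref{ML}, the right side of \eqref{main} exceeds $2j^{12}/\Lambda$ for large $M$. By monotonicity it suffices to prove \eqref{endemic} for
\[
\lambda=2\beta\le1,\qquad\beta=j^{12}/\Lambda.
\]

Divide time into \emph{slots} $[t,t+1]$ with integer $t$. The event that $x$ has no mark in a slot has probability $e^{-1}$. Realize it as the event that at least one of two independent coins shows heads. Each coin has heads probability $\sqrt q$, where $(1-\sqrt q)^2=1-e^{-1}$.

Call the site $(x,t)$ open if the second coin of $x$ in slot $[t-1,t]$ and its first coin in slot $[t,t+1]$ both show heads. Sites are then independently open with probability $q$, and an open site has no mark in $[t-1,t+1]$.

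For $y\ne x$, an arrow from $x$ to $y$ occurs in a given slot with probability at least $\beta w_{xy}$. By thinning, the bond from $(x,t)$ to $(y,t+1)$ can be declared open with any smaller probability. The bond from $(x,t)$ to $(x,t+1)$ needs no arrow and can be given any probability. All these variables are independent, and the infection travels along every path of open sites and bonds.

We set
\begin{equation}\label{par}
p=\beta q,\qquad n=\left\lceil\log_2\bigl[D^2(2\Lambda/q)^{2r+10}\bigr]\right\rceil,\qquad d=48n,\qquad g=j^9.
\end{equation}
Since $n=O(j^2)$, for large $j$ we have $p\ge1/\Lambda$ and $g\ge d^4/q$.

\subsection{Self-sustained vertices}

Start with $V'=V_K$ and repeat the following operation while it is possible. Find the least $b\in\{2,\dots,4n\}$ for which some entry $[(pB_{V'})^b]_{xy}$ is at least $g^{b-1}$, and delete $x$ from $V'$. Let $\Sigma_0$ be the set of deleted vertices. We claim that, for the process confined to $V_K$,
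\begin{equation}\label{sticky}
\Pr\bigl(x\in\xi_t^{\{x\}}\bigr)\ge\tfrac12\quad\text{for all }x\in\Sigma_0\text{ and all integers }64n^2\le t\le e^{24n}.
\end{equation}

Let $V'$, $b$ and $y$ be as they were just before $x$ was deleted. Split each slot into $d$ equal intervals. Fix one interval of the slot starting at $t$ and one of the slot starting at $t+b-1$. Consider paths of $b$ bonds in $V'$ from $x$ to $y$, with open interior sites, whose first and last arrows fall in these two intervals. We give a bond $uv$ probability $\beta B_{uv}$, divided by $d$ for the first and last bonds. The mean number of open paths is
\[
\mathcal M=\frac{[(pB_{V'})^b]_{xy}}{qd^2}\ge\frac{g^{b-1}}{qd^2}.
\]

Janson's inequality \cite[Thm.~2.14]{jlr} bounds the probability that no path is open by $\exp(-\mathcal M^2/2\Delta)$. Here $\Delta$ is the expected number of ordered pairs of open paths, equal or not, that share a variable. Such paths share $i\ge1$ interior sites, which cut them into $i+1$ segments.

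Condition on the first path being open. A segment of length one is common to both paths and contributes a factor $1$. A segment of length $b'\ge2$ contributes at most $g^{b'-1}/q$, because $b'<b$ and $b$ is minimal. Hence
\[
\Delta\le\mathcal M\sum_{i\ge1}\binom{b-1}{i}\frac{g^{b-i-1}}{q^{i+1}}\le\mathcal M\,\frac{2b\,g^{b-2}}{q^2},\qquad \frac{\mathcal M^2}{2\Delta}\ge\frac{qg}{4bd^2}\ge d.
\]
Except with probability $d^2e^{-d}$, there is therefore an open path for every pair of intervals. In that case, if $x$ is infected throughout one interval of the first slot, then $y$ is infected at some moment of every interval of the last slot.

Except with probability $e^{-d}$, the vertex $y$ has fewer than $d/2$ marks in that slot. Two consecutive intervals are then free of marks, and $y$ is infected throughout the second of them. By symmetry the same argument leads from $y$ back to $x$. A round trip takes time $\ell=2b-2<8n$.

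Now require also that $x$ has no mark in the first or last interval of $[0,i\ell+1]$. A union bound over $i$ round trips gives
\[
\Pr\bigl(x\in\xi^{\{x\}}_{i\ell+1}\bigr)\ge1-\frac2d-2i(d^2+1)e^{-d}\ge1-\frac3d\qquad(1\le i\le e^{d/2}).
\]
Every integer $t\ge\ell(\ell+1)$ is a sum of at most $\ell$ numbers of the form $i\ell+1$ with $i\ge1$. The Markov property and monotonicity give the lower bound $1-3\ell/d\ge1/2$, which proves \eqref{sticky}.

\subsection{Amplification of the infection}

Let $V'=V_K\setminus\Sigma_0$. There are two possibilities.

\emph{Case I: $\|\psi_{\Sigma_0}\|\ge\|\psi\|/(240j^2)$.} We put $\Sigma=\Sigma_0$ and $\phi=\psi_\Sigma$.

\emph{Case II: $\|\psi_{\Sigma_0}\|<\|\psi\|/(240j^2)$.} Removing $\Sigma_0$ lowers $\av{\psi,B\psi}$ by at most $2\Lambda\|\psi\|\,\|\psi_{\Sigma_0}\|$. By \eqref{psi}, $\av{\psi,B_{V'}\psi}\ge4\Lambda_1\|\psi\|^2$ with $\Lambda_1=\Lambda/(480j^2)$. Pruning gives a set $\Sigma\subset V'$ with $\|\psi_\Sigma\|^2\ge\|\psi\|^2/(240j^2)$, on which $\theta_x:=\Lambda_1\psi_x/(B\psi_\Sigma)_x\le1$. On $\Sigma$ define
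\[
\hat B_{xy}=\sqrt{\theta_x\theta_y}\,B_{xy},\qquad\phi_x=\psi_x/\sqrt{\theta_x}.
\]
Then $\hat B\phi=\Lambda_1\phi$, so $\|\hat B\|=\Lambda_1$. Also $\|\phi\|^2=\av{\psi_\Sigma,B\psi_\Sigma}/\Lambda_1$. No further deletion from $V'$ was possible, so
\begin{equation}\label{rows}
\text{all rows and columns of }(p\hat B)^b\text{ have norm at most }g^b\quad(b\le2n).
\end{equation}
Indeed, their squared norms are diagonal entries of $(p\hat B)^{2b}$.

In both cases, for large $j$, we have $\|\psi_\Sigma\|^2\ge N/\Lambda$ and $\|\phi\|^2\le480j^2\|\psi_\Sigma\|^2$. On $\Sigma$ we have $c\le\psi\le\phi\le C$.

A \emph{bridge} is the sequence of $2r+2$ steps with matrices $pH,pS,\dots,pS,pH$, leading from $\Sigma$ through $V_D$ back to $\Sigma$. Each step has norm at most one. The product $Y$ of these matrices is symmetric, and \eqref{spread} and \eqref{local} give
\begin{equation}\label{Y}
\av{\phi,Y\phi}\ge p^{2r+2}\Lambda^{-7}\|\phi\|^2,\qquad \|Yf\|\le p^{2r+2}\Lambda^{-8}\|f\|+\frac{C\|f\|_1}{\sqrt N}\quad(f\ge0).
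\end{equation}

We now alternate bridges with \emph{amplifiers}, which compensate for the small factor $p^{2r+2}$. The result is a percolation model on layers $s=0,1,\dots$, described by matrices $Q_s$ of period $L$. Sites are open with probability $q$, and a bond $xy$ from layer $s-1$ to layer $s$ is open with probability $Q_s(x,y)/q$, all independently. We run it for $R$ periods.

In Case II, a period consists of $n$ steps $p\hat B$, a bridge, and $n$ more steps $p\hat B$. Thus $L=2n+2r+2$. The amplifier is formed by the $2n$ steps between consecutive bridges, and has norm $a=(p\Lambda_1)^{2n}$. Layer $s$ is placed at time $s$. Every open path transmits the infection up to time $t_*=RL$, and we call all open paths \emph{effective}.

In Case I, each layer has $T=4^n$ copies, labeled $\tau=1,\dots,T$. A period consists of a bridge within each copy, followed by a single amplifier step. This step joins $(x,\tau)$ to every $(x,\tau')$ by a bond that is always open. Thus $L=2r+3$, and the amplifier has norm $a=qT$.

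In this case we place the start of copy $\tau$ of period $i=0,1,\dots$ at time $(iT+\tau)\sigma$, where $\sigma=64n^2+2r+4$. Different bridges then use disjoint slots. Put $t_*=(RT+1)\sigma-1$. A path has to wait at a vertex of $\Sigma$ on $R+1$ occasions:
\begin{itemize}
\item from time $0$ until one unit before its first bridge;
\item from one unit after each bridge until one unit before the next;
\item from one unit after its last bridge until $t_*$.
\end{itemize}
An open path is \emph{effective} if, on each occasion, an infection present at that vertex at the start of the wait causes it to be infected at the end. The waits last between $64n^2$ and $2T\sigma\le e^{24n}$. Their slots are disjoint from each other and from those used by the path. By \eqref{sticky}, an open path is effective with probability at least $2^{-R-1}$.

In both cases the matrix $\Xi=Q_1\cdots Q_L$ is symmetric. In Case I we extend $\phi$ to layer $0$ by giving it the same value on all copies. Then \eqref{Y} yields
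\[
\av{\phi,\Xi\phi}\ge4\mu\|\phi\|^2,\qquad\mu:=\tfrac14\,a\,p^{2r+2}\Lambda^{-7}.
\]
Pruning gives a set $\Omega$ of at least $cN$ sites on which $\Xi\phi_\Omega\ge\mu\phi$. Restrict the layers $0,L,2L,\dots$ to $\Omega$. Thin the bonds leaving each $x\in\Omega$ by the factor $\mu\phi_x/(\Xi\phi_\Omega)_x$. This only lowers matrix entries, and afterwards $\Xi\phi=\mu\phi$ on $\Omega$. Hence
\begin{equation}\label{first}
\text{all row sums of }\Xi^i\text{ lie between }c\mu^i\text{ and }C\mu^i.
\end{equation}
Here and in the next subsection, $C$ and $c$ are also independent of $i$ and $R$. Constants that depend on $R$ are written $C_R$.

\subsection{Fluctuations of the number of paths}

Let $A\subset\Omega$. Let $Z_y$ count the open paths from $A$ to the site $y$ of layer $RL$, and let $\tilde Z_y\le Z_y$ count the effective ones. By \eqref{first},
\begin{equation}\label{mean}
\sum_y\E\tilde Z_y\ge c\,(\mu/2)^R|A|.
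\end{equation}

Put $\nu(s,s+1)=1$. For $s'\ge s+2$, let $\nu(s,s')$ be $1/q$ times the largest entry of $Q_{s+1}\cdots Q_{s'}$. Given that one path is open, $\nu(s,s')$ bounds the expected number of open segments that start on it at layer $s$ and next meet it at layer $s'$. Define
\[
\Gamma(s)=\sum_{s=s_0<\dots<s_i=RL}\ \prod_{l=1}^i\nu(s_{l-1},s_l),\qquad u_s=q\,\one_A^TQ_1\cdots Q_s,
\]
where the sum is over all chains of layers and $\Gamma(RL)=1$.

Classify pairs of paths with a common endpoint by their first common site $z$, lying in layer $s$. Their parts up to $z$ contribute at most $u_s(z)^2/q$. By \eqref{first}, the continuations of the first path contribute at most $C\mu^{R-s/L}$. Given the first path, those of the second contribute at most $\Gamma(s)$. Thus
\begin{equation}\label{second}
\sum_y\E Z_y^2\le C\sum_{s=0}^{RL}\|u_s\|^2\,\mu^{R-s/L}\,\Gamma(s).
\end{equation}

A \emph{block} is a bridge together with the following amplifier. We assign to it the $L$ layers at which its steps end. By \eqref{Y}, and since $\Lambda\ge64$, a whole block multiplies the norm of a nonnegative vector $f$ by at most $ap^{2r+2}\Lambda^{-8}\le\mu/16$, up to an error $C\|f\|_1/\sqrt N$. Consequently
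\begin{equation}\label{u}
\|u_s\|\le C(\mu/16)^{s/L}\sqrt{|A|}+C_R|A|/\sqrt N.
\end{equation}

To estimate $\Gamma(s)$, cut each product $Q_{s_{l-1}+1}\cdots Q_{s_l}$ at the ends of blocks. If it is cut at all, any of its entries is bounded by the product of a row norm of the first piece, a column norm of the last piece, and a factor $\mu/16$ for each whole block in between. The error is at most $C_R/\sqrt N$.

The weight of a chain thus splits into one factor per block. A block containing no layer of the chain contributes $\mu/16$. Now take a block that contains some layers of the chain. Leaving aside the factors $1/q$, we claim that its pieces together contribute at most
\[
\kappa=\sqrt T\quad\text{(Case I)},\qquad\kappa=D^2g^{2n}\quad\text{(Case II)}.
\]

In Case I, the steps of the bridge have norm at most one and stay within one copy. Only the piece containing the amplifier step matters. If that piece ends at a layer of the chain, we use that the columns of the amplifier have norm at most $\sqrt T$. Otherwise it starts at a layer of the chain inside the bridge. We then use that the amplifier sends a unit vector supported on one copy to a vector of norm at most $\sqrt T$.

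In Case II, suppose first that the chain meets the amplifier, counting its initial layer. The chain cuts the amplifier into parts whose lengths add up to $2n$, and \eqref{rows} gives the bound $g^{2n}$. Otherwise the last layer of the chain in this block is a copy of $V_D$. The row sums of all powers of $S$ are at most $\sqrt D$, because $S\sqrt k\le\sqrt k$. The row sums of $H$ on $V_D$ are at most $D$. The rest of the bridge therefore produces a row of $\ell^1$ norm at most $D^2$. By \eqref{rows}, the amplifier turns it into a vector of norm at most $D^2g^{2n}$. This proves the claim.

Summing over the possible layers of the chain within the block, with a factor $1/q$ for each, gives at most $(2/q)^L\kappa$. In Case II we have $p\Lambda_1=qj^{10}/480\ge4g/q$ for large $j$. Hence, in both cases, \eqref{par} gives
\[
\frac{(2/q)^L\kappa}{a}\le(2/q)^{2r+4}D^22^{-n}\le\Lambda^{-2r-10}\le\frac{\mu}{16a}.
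\]
Each block therefore contributes at most $\mu/16+\mu/16$ in total. The incomplete blocks at the two ends contribute a constant. For fixed $R$ and large $N$ we obtain $\Gamma(s)\le C(\mu/8)^{R-s/L}$.

Inserting this bound and \eqref{u} into \eqref{second}, we find
\[
\sum_y\E Z_y^2\le C\mu^{2R}|A|\bigl(8^{-R}+C_R|A|/N\bigr).
\]
The Cauchy--Schwarz inequality and \eqref{mean} now give
\begin{equation}\label{growth}
\E\,\#\{y:\tilde Z_y>0\}\ge\frac{\bigl(\sum_y\E\tilde Z_y\bigr)^2}{\sum_y\E Z_y^2}\ge\frac{c\,4^{-R}|A|}{8^{-R}+C_R|A|/N}.
\end{equation}

\subsection{Correlated scale-free networks}\label{s:sf}

Let $\Omega^*$ be the set of vertices underlying $\Omega$. Each vertex corresponds to at most $4^n$ sites, so $|\Omega^*|\ge cN$. Confine the process to $V_{K'}$, where $K'=\max(K,D)$. This set contains all the paths used above. In \eqref{growth} choose first $R$ large and then $\delta>0$ small. For every $A\subset\Omega^*$ with $|A|=\lceil\delta N\rceil$, the variable $X=|\xi^A_{t_*}\cap\Omega^*|$ then satisfies $\E X\ge3|A|$.

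It remains to prove concentration. Let $X'\le X$ count only the vertices reached by infection paths that make at most $m_0$ jumps and use only the first $m_0$ arrows leaving each vertex. Arrows leave a vertex at rate at most $K'$. Counting the sequences of $l$ arrows from $A$ that break one of these restrictions, we get
\[
\E(X-X')\le|A|\sum_{l\ge1}\frac{(K't_*)^l}{l!}\;l\,\Pr\bigl(\mathrm{Poisson}(K't_*)>m_0-l\bigr).
\]
The sum tends to zero as $m_0\to\infty$. We can therefore fix $m_0$, independently of $N$, so that $\E X'\ge2|A|$.

The variable $X'$ is a function of at most $N$ independent inputs, namely the marks and outgoing arrows of each vertex. Changing the input at $x$ affects only vertices within $m_0$ retained arrows of $x$. It thus changes $X'$ by at most $(m_0+1)^{m_0}$. McDiarmid's inequality \cite{mcd} gives
\[
\Pr(X<|A|)\le\exp\left(-\frac{2|A|^2}{N(m_0+1)^{2m_0}}\right)\le e^{-cN}.
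\]
Except with probability $e^{-cN}$, at least $\delta e^{-t_*}N/2$ vertices of $A$ also have no mark during $[0,t_*]$. Applying both bounds at successive multiples of $t_*$, with monotonicity and a union bound, yields \eqref{endemic}. This completes the proof of the Theorem.

If $\av{k^2}$ is finite and at least $M_0$, we take $\varepsilon=1$ and $M=\av{k^2}$ and obtain the bound stated in the Introduction. If it is infinite, we let $M\to\infty$. Together with Sec.~\ref{s:ann}, this gives the following criterion.

\medskip\noindent\emph{Let $P$ have a finite moment of some order above one. The SIS threshold vanishes on every expanding weighted network with degree distribution $P$ if and only if $\av{k^2}=\infty$. In particular, it vanishes for $2<\gamma\le3$ in the presence of correlations of any order.}\medskip

By self-duality, $\Pr(\xi_t^{\{x\}}\ne\emptyset)=\Pr(x\in\xi_t^V)$. On such a network, for any $\lambda>0$, a single uniformly chosen seed therefore starts an exponentially long epidemic with probability bounded away from zero.

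In physical terms, a large second moment always produces many short infection paths. If these paths return to the same vertices, those vertices become reservoirs with long lifetimes. If they do not, the infection multiplies with few collisions. Either effect pays for the rare transmissions across the low-degree part of the network.

\section{The SIS model on temporal networks}

Suppose now that each pair $xy$ is renewed independently at its own rate $\omega_{xy}\ge\omega_0>0$. At time zero and at each renewal, the edge is present with probability $w_{xy}$. The infection crosses present edges at rate $\lambda$, and $k_x$ is now the mean degree of $x$. Permanent edges correspond to $w_{xy}=1$.

We use a result of Broman \cite[Thm.~1.4]{broman}, in the form applied by Linker and Remenik \cite{lr}. Consider an edge with parameters $\omega$ and $w$, and events that occur at rate $\lambda'$ while it is present. These events can be coupled to contain a Poisson process of rate
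\[
\tfrac12\Bigl(\lambda'+\omega-\sqrt{(\lambda'+\omega)^2-4\lambda'\omega w}\Bigr)\ge\frac{\lambda'\omega w}{\lambda'+\omega}.
\]
Apply this with $\lambda'=2\lambda$ and give each event a uniformly random direction. The temporal process then dominates the SIS model on the weighted network $w$ with infection rate $\lambda\omega_0/(2\lambda+\omega_0)>0$.

\medskip\noindent\emph{If the mean network $w$ is expanding, $\av{k^{1+\varepsilon}}<\infty$ and $\av{k^2}=\infty$, then the temporal network has no epidemic threshold, for any renewal rates bounded away from zero.}\medskip

No individual snapshot needs to be connected, and the rates may be correlated with the weights in any way.

\section{Conclusions}

The criterion $\av{k^2}=\infty$ was derived in Ref.~\cite{bpv} from mean-field equations with two-point correlations. We have shown that it holds for the stochastic SIS model with arbitrary weights and correlations of every order, under a small-set expansion condition and a finite moment of order above one. In this class it is also necessary if the threshold is to vanish for every choice of correlations. For large finite $\av{k^2}$, the largest attainable threshold is $\av{k^2}^{-1/2}$ up to a logarithmic factor. Structure can thus raise the threshold far above the uncorrelated value $\av{k}/\av{k^2}$, but essentially no further than a simple disassortative network does.

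We have not optimized the power of the logarithm, and we do not know whether the moment of order $1+\varepsilon$ is needed. Particular unweighted ensembles lose their threshold under weaker tail conditions \cite{cd,bnns}. Finally, the proof relies on reinfection and makes no claim about the SIR model.

\end{document}
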